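# Weighted Garbling and Long-Horizon Stopping: An Exact Characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision maker observes a hidden Markov chain through a repeated experiment and must act once before a deadline. We determine, for arbitrary experiments on a finite state space, when one experiment is weakly better than another in all such problems with a distant deadline and a prior that is regular for the second. This happens if and only if the first Blackwell dominates the second, or the posterior hull of the second lies in the relative interior of that of the first. The result removes the finiteness, bounded-belief and genericity assumptions on experiments in Kim and Obara's dynamic characterization of weighted garbling. We also show that, with their class of priors, their theorem needs a rank condition, and we identify exactly where it holds. Finally, we characterize weighted garbling itself, for arbitrary experiments, by comparing unequal deadlines.

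## 1 Introduction

Suppose that an agent watches a changing state through a noisy test, repeated in every period, and has one irreversible decision to make before a deadline. Which test should she prefer? A Blackwell more informative test (Blackwell, 1951, 1953) is always weakly better. With a distant deadline, however, she can wait for strong evidence, so a test that is rarely informative may also be attractive.

Kim and Obara (2026) capture this idea with the *weighted garbling* order. For finite experiments, it ranks the convex hulls of posterior beliefs by inclusion. Their Theorem 5 states that $\Pi$ is a weighted garbling of $\Pi'$ if and only if, for each irreducible aperiodic chain, $\Pi'$ is weakly better in all problems with a regular prior once the deadline exceeds a common threshold. It assumes that both experiments are finite, that no signal rules out a state, and that the pair is *regular*: no posterior of either experiment lies on the relative boundary of the other's hull.

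Our main result (Theorem 1) needs none of these three assumptions. We allow the chain to have components that the experiment does not measure, and we consider priors that are regular for $\Pi$. Then $\Pi'$ eventually dominates $\Pi$ if and only if one of two conditions holds:

- the posterior hull of $\Pi$ lies in the relative interior of that of $\Pi'$; or
- $\Pi$ is a Blackwell garbling of $\Pi'$.

Thus a single posterior on the boundary, however unlikely, makes the long-horizon comparison as demanding as Blackwell's. When $\Pi$ is finite, this remains true even if only the stationary prior is allowed.

We then turn to the exact class of problems used by Kim and Obara, in which priors are regular for $\Pi'$ (Theorem 2). A four-state example shows that their theorem is false as stated. We prove that it holds, for arbitrary signal spaces, when $\Pi'$ has full rank. When $\Pi'$ does not have full rank, their dominance condition is equivalent to Blackwell dominance. For two states and finite experiments, we also characterize their condition without regularity.

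Finally, Theorem 3 shows that weighted garbling is exactly the requirement that, given enough additional time, $\Pi'$ recovers any prescribed fraction below one of the value of $\Pi$.

**Related Literature**

The closest work is Kim and Obara (2026). Weighted garbling originates in their study of stochastic games (Kim and Obara, 2023), and Wu (2023) also studies inclusion of posterior hulls. The plan of our sufficiency proof is Kim and Obara's: place the beliefs of $\Pi$ inside the recurrent set of $\Pi'$, and wait. We carry it out with cone inequalities in place of filter stability, which is why bounded beliefs are unnecessary. Theorem 3 builds on their conditional-informativeness interpretation and their static payoff guarantee. Their necessity argument uses independent states and detects only inclusion of hulls, so the boundary case requires new constructions.

With a fixed state, repeated experiments are compared by Moscarini and Smith (2002), Azrieli (2014) and Mu, Pomatto, Strack and Tamuz (2021). Li and Liu (2026) allow endogenous stopping and obtain a generic characterization by Kullback–Leibler divergences. Renou and Venel (2024) compare experiments in discounted problems. Here the state moves, waiting is free, and the characterization includes all ties.

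Section 2 sets up the model. Sections 3, 4 and 5 present Theorems 1, 2 and 3. Section 6 concludes, and the Appendix contains the proofs.

## 2 Experiments and Stopping Problems

### 2.1 Weighted Garbling

Fix a finite set $\Theta$. An experiment $\Pi=(S,\{\pi_\theta\})$ gives a distribution on a Polish space $S$ for each $\theta\in\Theta$. Let $\bar q$ be the uniform prior and $Q$ the resulting distribution of posteriors. The *posterior hull* is $P=\operatorname{co}(\operatorname{supp}Q)$. It is compact, and $\bar q\in\operatorname{ri}P$ because $\bar q$ is the mean of $Q$. We identify a signal with its posterior $q$, so that $\pi_\theta(dq)=|\Theta|\,q(\theta)\,Q(dq)$. Primed objects refer to $\Pi'$.

Following Kim and Obara, $\Pi$ is a *weighted garbling* of $\Pi'$ if there are a bounded measurable $\gamma\ge0$ and a Markov kernel $\phi$ with
$$\pi_\theta(U)=\int\gamma(s')\,\phi(U|s')\,\pi'_\theta(ds')$$
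for all $\theta$ and all Borel $U$. It is a *Blackwell garbling* if one can take $\gamma=1$. By Blackwell's theorem, this holds if and only if $\int g\,dQ\le\int g\,dQ'$ whenever $g$ is a maximum of finitely many linear functions.

An experiment has *bounded beliefs* if every point of $P$ has full support. It has *full rank* if $P$ spans $\mathbb R^\Theta$, that is, if the measures $\pi_\theta$ are linearly independent. A pair is *regular* if $\operatorname{supp}Q$ misses the relative boundary of $P'$ and $\operatorname{supp}Q'$ misses that of $P$.

**Definition 1.** $\Pi$ is an *interior weighted garbling* of $\Pi'$ if $P\subset\operatorname{ri}P'$.

**Lemma 1.** *An interior weighted garbling is a weighted garbling, and a weighted garbling satisfies $P\subset P'$. For a regular pair, the three conditions are equivalent.*

### 2.2 Environments and Regular Priors

An *environment* consists of a finite set $\Omega$, an irreducible aperiodic transition matrix $\rho$ on $\Omega$, and a map $\vartheta:\Omega\to\Theta$. Its stationary distribution is $\mu$. It is *direct* if $\Omega=\Theta$ and $\vartheta$ is the identity. Kim and Obara use direct environments. A general environment is an instance of their model on the state space $\Omega$, with experiments that depend only on $\vartheta(\omega)$.

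A *decision problem* consists of a compact action set $A$, a continuous payoff $u:A\times\Omega\to\mathbb R$, and a prior $\mu_0$ for $\omega_0$. In each period $t=0,\dots,T$, the decision maker (DM) observes a signal from $\pi_{\vartheta(\omega_t)}$. Signals are independent given the states. She acts once, by period $T$, and receives $u(a,\omega_t)$. If $x_t\in\Delta(\Omega)$ is her belief after the period-$t$ signal, her value is
$$V^T(\Pi)=\sup_{\tau\le T}\mathbb E\,g(x_\tau),\qquad g(x)=\max_{a\in A}x\cdot u(a,\cdot),$$
where $\tau$ ranges over stopping times.

Let $K$ be the cone generated by $P$. It contains $\mathbf 1$ in its relative interior. For $\ell\in\mathbb R^\Theta$, let $D_\ell$ be the diagonal matrix with entries $\ell(\vartheta(\omega))$, and put $M_\ell=\rho D_\ell$. Write $|x|$ for the sum of the coordinates of a row vector $x$. A transition followed by signal $q$ changes belief $x$ to $xM_q/|xM_q|$.

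Let $C$ be the closed convex cone generated by
$$\mu M_{\ell_1}\cdots M_{\ell_n},\qquad n\ge0,\quad \ell_i\in K.$$
The *recurrent belief set* is $H=C\cap\Delta(\Omega)$. A belief that enters $H$ stays there. A prior $\mu_0$ is *regular for $\Pi$* if $\mu_0D_\ell\in C$ for all $\ell\in K$, that is, if its period-0 posteriors lie in $H$. The regular priors form a compact subset of $H$ that contains $H\rho$. In particular, $\mu$ is regular for every experiment.

These definitions extend those of Kim and Obara.

**Lemma 2.** *Suppose that $\Pi$ has bounded beliefs. Then every belief in $H$ has full support. Moreover, $H=\bigcap_nH_n$, where $H_n$ is the convex hull of the normalized vectors $xM_{q_1}\cdots M_{q_n}$ with $x\in\Delta(\Omega)$ and $q_i\in P$.*

**Definition 2.** In a given environment, $\Pi'$ *eventually dominates* $\Pi$ on a set of priors if there is $T'$ such that $V^T(\Pi')\ge V^T(\Pi)$ for all $T\ge T'$ and all decision problems with a prior in that set.

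## 3 Eventual Dominance in Hidden Markov Environments

We now state the main result.

**Theorem 1.** *Let $\Pi$ and $\Pi'$ be arbitrary experiments. The following are equivalent.*

1. *$\Pi$ is a Blackwell garbling or an interior weighted garbling of $\Pi'$.*
2. *In every environment, $\Pi'$ eventually dominates $\Pi$ on the priors regular for $\Pi$.*

*If $\Pi$ is finite, they are also equivalent to:*

3. *In every environment, $\Pi'$ eventually dominates $\Pi$ at the stationary prior.*

The proof that 2 implies 1 uses only strictly positive chains on $\Theta$ or $\Theta\times\{-1,1\}$, and only priors that are regular for both experiments. One unmeasured bit is therefore enough.

For regular pairs we obtain the equivalence that Kim and Obara sought, without finiteness or bounded beliefs.

**Corollary 1.** *For any regular pair, $\Pi$ is a weighted garbling of $\Pi'$ if and only if, in every direct environment, $\Pi'$ eventually dominates $\Pi$ on the priors regular for $\Pi$.*

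The idea behind sufficiency is that each signal of an interior weighted garbling contains a fixed amount of pure noise relative to $\Pi'$. Over several periods, this noise pulls the belief towards $\mu$ and keeps it away from the boundary of $H'$.

Necessity is less obvious, especially at the stationary prior. Suppose that $\Pi$ has a boundary signal. We use it to build a safe payoff, available after a run of boundary signals, that $\Pi'$ cannot improve upon. We add a gamble that is available only at the deadline, and only if boundary signals have never been absent for long. To take the gamble, the DM must give up the safe payoff. If Blackwell dominance fails, the gamble can be made favorable under $\Pi$ and at best fair under $\Pi'$. It then does not matter that $\Pi'$ may reach the gamble exponentially more often.

## 4 Eventual Dominance in Direct Environments

Kim and Obara require the prior to be regular for $\Pi'$. Their condition is the following.

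**(D)** In every direct environment, $\Pi'$ eventually dominates $\Pi$ on the priors regular for $\Pi'$.

Their Theorem 5 asserts that (D) is equivalent to weighted garbling for regular pairs of finite experiments with bounded beliefs.

**Example 1.** Let $\Theta=\{0,1\}^2$. State $(i,j)$ moves to $(j,j')$, where $j'$ is a fresh fair bit. Experiment $\Pi$ reports $j$ with accuracy $3/4$. Experiment $\Pi'$ is silent with probability $1/2$ and otherwise reports $j$ with accuracy $4/5$. The pair is regular, beliefs are bounded, and $\Pi$ is a weighted garbling of $\Pi'$.

Under the prior, let $i$ and $j$ be independent, with $\Pr(i=1)=4/5$ and $j$ fair. This is the belief after a $\Pi'$-report of 1 and a transition, so it is regular for $\Pi'$. Given $T$, put $\delta=2^{-T}$ and
$$u(a,(i,j))=i+\delta\,\mathbf 1\{a=j\},\qquad a\in\{0,1\}.$$
Stopping at once under $\Pi$ yields $\frac45+\frac34\delta$.

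Under $\Pi'$, no history yields more than $\frac45+\frac45\delta$. After an initial silence, stopping yields $\frac45+\frac12\delta$. If the DM continues, then with probability $2^{-T}$ all later signals are silent, and the expectation of $i$ is $1/2$ whenever she stops. Continuing thus yields at most $\frac45+\frac45\delta-\frac3{10}2^{-T}=\frac45+\frac12\delta$. Hence, for every $T$,
$$V^T(\Pi')\le\tfrac45+\tfrac{13}{20}\delta<V^T(\Pi),$$
and (D) fails.

The last lemma in their proof passes from the relative interior of a convex set to that of a larger one. This step can fail when the dimensions differ. The next theorem gives the exact correction.

**Theorem 2.** *Suppose that $\Pi'$ has bounded beliefs.*

1. *If $\Pi'$ does not have full rank, (D) holds if and only if $\Pi$ is a Blackwell garbling of $\Pi'$.*
2. *If $\Pi'$ has full rank, then $P\subset\operatorname{ri}P'$ implies (D), and (D) implies $P\subset P'$. For a regular pair, (D) is therefore equivalent to weighted garbling.*
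3. *Let $|\Theta|=2$ and let both experiments be finite. Then (D) holds if and only if either $\Pi$ is a Blackwell garbling of $\Pi'$, or $P\subset P'$ and $Q(\{e\})<Q'(\{e\})$ at both endpoints $e$ of $P'$.*

Items 1 and 2 decide (D) for every pair covered by Kim and Obara's hypotheses. Item 3 shows that unmeasured components cannot be dropped from Theorem 1. In a direct two-state environment, a shared extreme posterior is harmless if $\Pi'$ produces it strictly more often.

## 5 Discussion: Weighted Garbling and Unequal Deadlines

By Theorem 1, comparing equal deadlines does not characterize weighted garbling in general. Allowing $\Pi'$ more time does. At the stationary prior, the value without information is $g(\mu)$ for every deadline.

**Theorem 3.** *For arbitrary experiments, the following are equivalent.*

1. *$\Pi$ is a weighted garbling of $\Pi'$.*
2. *For every environment, every $T$ and every $\varepsilon>0$, there is $T'$ such that all decision problems with the stationary prior satisfy*
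$$V^{T'}(\Pi')-g(\mu)\ge(1-\varepsilon)\big(V^T(\Pi)-g(\mu)\big).$$

## 6 Conclusion

Long deadlines extend the Blackwell order by exactly the interior weighted garblings. The full weighted garbling order is recovered when the better experiment is also given more time.

Two narrower questions remain open. We have not characterized (D) in the cases that Theorem 2 leaves undecided, notably non-regular pairs with a full-rank $\Pi'$ and at least three states. Nor have we characterized condition 3 of Theorem 1 when $\Pi$ is infinite.

## A Appendix

### A.1 Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* Consider the means $\int q\,h(q)\,Q'(dq)$ over bounded probability densities $h$. They form a convex set with closure $P'$, so they include $\operatorname{ri}P'$. If $P\subset\operatorname{ri}P'$, then $P$ lies in the convex hull of finitely many such means $z_i$, with densities $h_i$. Write $q=\sum_i\lambda_i(q)z_i$ with measurable convex coefficients. The bounded kernel $\Phi(U|q')=\sum_ih_i(q')\int_U\lambda_i\,dQ$ satisfies
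$$\int\Phi(U|q')\,q'\,Q'(dq')=\int_Uq\,Q(dq).$$
Normalizing $\Phi$ gives $\gamma$ and $\phi$.

Under weighted garbling, $\int_Uq\,dQ\in K'$ for every $U$. Taking small balls gives $P\subset P'$. For a regular pair, $P\subset P'$ implies $\operatorname{supp}Q\subset\operatorname{ri}P'$, and hence $P\subset\operatorname{ri}P'$. ∎

*Proof of Lemma 2.* Since $\mu M_{\mathbf 1}=\mu$, each generator of $C$ can be written with arbitrarily many factors. Hence $H\subset H_n$ for all $n$. Choose $k$ with $\rho^k>0$. The products $M_{q_1}\cdots M_{q_k}$ have entries in a fixed compact subset of $(0,\infty)$. Thus all beliefs in $H_k$ have full support.

By Birkhoff (1957), such matrices have images of uniformly bounded diameter in Hilbert's projective metric, and contract this metric by a common factor below one. The normalizations of $xM_{q_1}\cdots M_{q_n}$ and $\mu M_{q_1}\cdots M_{q_n}$ therefore approach each other uniformly. This gives $\bigcap_nH_n\subset H$. ∎

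### A.2 Proof of Theorem 1: Sufficiency

Fix an environment. Write $x\preceq z$ if $z-x\in C'$. This relation is preserved by right multiplication by $M_\ell$ for $\ell\in K'$.

**Lemma 3.** *We have $\mu\in\operatorname{ri}C'$. Moreover, there is $k$ such that $\frac12\mu\preceq x\rho^k\preceq2\mu$ for all $x\in H'$.*

*Proof.* Take $\ell_1,\dots,\ell_n\in K'$. Since $\mathbf 1\in\operatorname{ri}K'$, there is $\varepsilon>0$ with $\mathbf 1-\varepsilon\ell_i\in K'$ for all $i$. Expanding $\mu=\mu M_{\mathbf 1}^n$ gives $\varepsilon^n\mu M_{\ell_1}\cdots M_{\ell_n}\preceq\mu$. A linear function that is nonnegative on $C'$ and zero at $\mu$ therefore vanishes on $C'$. This proves the first claim. The second follows because $x\rho^k\to\mu$ uniformly, within the span of $C'$. ∎

**Lemma 4.** *If $P\subset\operatorname{ri}P'$, then $H\subset\operatorname{ri}H'$.*

*Proof.* By compactness, there is $c>0$ with $q-c\mathbf 1\in K'$ for all $q\in P$. Let $z=xM_{q_1}\cdots M_{q_k}$, where $x\in C'$ and $q_i\in P$. Then $|z|\le|x|$, and Lemma 3 gives
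$$z\succeq c^kx\rho^k\succeq\tfrac12c^k|x|\,\mu\succeq\tfrac12c^k|z|\,\mu.$$
Every generator of $C$ has this form. The relation $z\succeq\frac12c^k|z|\mu$ is preserved by sums and limits, so it holds throughout $C$. Since $\mu\in\operatorname{ri}C'$, the lemma follows. ∎

**Lemma 5.** *Let $B\subset\operatorname{ri}H'$ be compact. There is $n$ with the following property. For every current belief in $H'$ and every continuous convex $\Phi$ on $H'$, some stopping rule using at most $n$ further signals of $\Pi'$ achieves $\mathbb E\,\Phi(x_\tau)\ge\max_B\Phi$.*

*Proof.* Replace $\Phi$ by an affine minorant that touches it at a maximizer over $B$. It then suffices to treat affine $\Phi$. Put $f=\max_{H'}\Phi-\Phi$ and extend $f$ linearly. Choose $c\in(0,1)$ with $c\mu\preceq z$ for $z\in B$ and $cz\preceq\mu$ for $z\in H'$. Then $f\ge cf(\mu)$ on $B$ and $f\le f(\mu)/c$ on $H'$. It is enough to achieve $\mathbb Ef(x_\tau)\le cf(\mu)$.

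A *pattern* is a finite sequence $U_1,\dots,U_r$ of Borel sets of signals. Its matrix is $N=M_{\ell_1}\cdots M_{\ell_r}$, where $\ell_i=(\pi'_\theta(U_i))_\theta$. From belief $x$, the pattern occurs next with probability $|xN|$, and the conditional mean of the resulting belief is $xN/|xN|$.

The vectors $(\pi'_\theta(U))_\theta$ generate $K'$ as a closed convex cone. Hence the beliefs $\mu N/|\mu N|$ with $|\mu N|>0$ have closed convex hull $H'$. Put $\varepsilon=c/8$. Fix finitely many patterns whose beliefs have a convex hull containing the compact set $(1-\varepsilon)H'+\varepsilon\mu\subset\operatorname{ri}H'$. This list does not depend on $f$. Since $\min_{H'}f=0$, some pattern on the list satisfies $f(\mu N)\le\varepsilon f(\mu)|\mu N|$.

Proceed in rounds. In each round, wait $k$ periods, look for this pattern, and stop if it occurs. Let $x\in H'$ be the belief at the start of a round. By Lemma 3,
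$$|x\rho^kN|\ge\tfrac12|\mu N|,\qquad f(x\rho^kN)\le2f(\mu N).$$
Each round thus succeeds with probability bounded away from zero. The mean of $f$ conditional on success is at most $4\varepsilon f(\mu)=cf(\mu)/2$. Take enough rounds that all fail with probability at most $c^2/2$, for every pattern on the list. Failure then contributes at most $cf(\mu)/2$. ∎

*Proof that 1 implies 2 and 3.* A Blackwell garbling can be simulated period by period. Suppose instead that $P\subset\operatorname{ri}P'$ and that $\mu_0$ is regular for $\Pi$. Beliefs under $\Pi$ stay in $H$, so $V^T(\Pi)\le\max_Hg$. Under $\Pi'$, ignore the first signal and start from $\mu_0\in H\subset H'$. By Lemmas 4 and 5, $V^T(\Pi')\ge\max_Hg$ for all $T\ge n$, where $n$ does not depend on the problem. This proves 2, and 3 is a special case. ∎

### A.3 Proof of Theorem 1: Necessity

**Lemma 6.** *If $P\not\subset P'$, eventual dominance fails at the stationary prior of the direct environment with independent uniform states.*

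*Proof.* This is Kim and Obara's argument. Choose a linear $g$ with $\max_Pg>\max_{P'}g$. Then $V^T(\Pi)\to\max_Pg$, while $V^T(\Pi')\le\max_{P'}g$. ∎

For the next two lemmas, assume that $P\subset P'$ and that $\Pi$ is not a Blackwell garbling of $\Pi'$. Then $P'$ is not a singleton. Fix a relative boundary point $q^*$ of $P'$. A supporting hyperplane gives $y\in\mathbb R^\Theta$ with
$$y\cdot q\ge0\ \text{ on }P',\qquad y\cdot q^*=0,\qquad y\cdot\bar q=1.$$
For the period-$t$ signal $q_t$, write $Y_t=y\cdot q_t\ge0$. Blackwell's theorem gives $h(q)=\max_av_a\cdot q$, with finitely many $a$, such that
$$\int h\,dQ>\int h\,dQ'.$$
By adding a constant, we take every $v_a$ strictly positive.

**Lemma 7.** *Let $\Omega=\Theta\times\{-1,1\}$, with $\vartheta$ the projection. Alternatively, if $\Pi'$ has bounded beliefs and does not have full rank, let $\Omega=\Theta$, with $\vartheta$ the identity. There is a strictly positive $\rho$ such that:*

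- *the uniform prior is regular for $\Pi'$, and also for $\Pi$ if $q^*\in P$;*
- *for every $T\ge1$, some problem with this prior has $V^T(\Pi)>V^T(\Pi')$.*

*Proof.* In the first case, identify each $q$ with its product with a fair sign, lift functions from $\Theta$ to $\Omega$, and put $z(\theta,i)=i$. In the second case, take $z\ne0$ orthogonal to $P'$. Write coordinatewise products by juxtaposition. In both cases there is $c>0$ such that
$$z\cdot q=0,\qquad z^2\cdot q\ge c\qquad(q\in P').$$

*The chain.* Choose $\Lambda$ so large that $w=y+\Lambda z$ satisfies $\kappa(q):=(wz)\cdot q>0$ on $P'$. Put $\nu_r=\bar q(\mathbf 1+rz)$, whose coordinates sum to one. Define
$$\rho(\cdot|\omega)=\nu_{\varepsilon w(\omega)},$$
with $\varepsilon>0$ so small that $\rho>0$ and $\varepsilon\kappa\le1/2$ on $P'$.

Suppose that the belief before a signal is $\nu_r$. Under $\Pi'$, the signal has law $(1+rz\cdot q)\,Q'(dq)=Q'(dq)$, and under $\Pi$ it has law $Q$. The posterior is $q(\mathbf 1+rz)$. Thus signals are i.i.d., and the belief before the period-$t$ signal is $\nu_{r_t}$, where
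$$r_{t+1}=\varepsilon\big(Y_t+\kappa(q_t)r_t\big).$$

The stationary distribution $\mu=\mu\rho$ has the form $\nu_r$. Repeated updating by $q^*$ drives $r$ to zero and the posterior to $q^*$. Hence $q^*\in H'$, and $q^*\in H$ if $q^*\in P$. Since $q^*\rho=\nu_0=\bar q$, the first claim follows.

*The problem.* Start from $r_0=0$, so that $r_t\ge\varepsilon Y_{t-1}$ for $t\ge1$. Scale the $v_a$ so that $v_a\le1$, and set
$$u(a,\cdot)=-z-\delta w+\delta^2v_a.$$
The rewards $R_t=g(x_t)$ satisfy
$$R_0=-\delta Y_0+\delta^2h(q_0),\qquad R_t\le-c\varepsilon Y_{t-1}-\delta Y_t+\delta^2\quad(t\ge1).$$

Under $\Pi'$, put $\xi=\mathbb E\min\{1,Y_1,\dots,Y_T\}$. It is positive because the $Y_t$ are independent and nonnegative with mean one. We compare continuing with stopping in period 0.

- If $Y_0\le\xi/2$, continuing yields at most $-\delta\xi+\delta^2$. This is at most $R_0$ when $\delta\le\xi/2$.
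- If $Y_0>\xi/2$, then $\min_{t<T}Y_t\ge\frac\xi2\min\{1,Y_1,\dots,Y_T\}$. Continuing yields at most $-c\varepsilon\xi^2/2+\delta^2$. For small $\delta$, this is at most $-\delta\max y\le R_0$.

For small $\delta>0$, stopping at once is therefore optimal under $\Pi'$, and
$$V^T(\Pi')=-\delta+\delta^2\!\int h\,dQ'<-\delta+\delta^2\!\int h\,dQ\le V^T(\Pi).\qquad∎$$

**Lemma 8.** *If $p:=Q(\{q:y\cdot q=0\})>0$, there is an environment in which eventual dominance fails at the stationary prior.*

*Proof.* Scale the $v_a$ so that $\int h\,dQ'=1$, and put $\bar h=\int h\,dQ>1$. Choose $m\ge1$ with $\bar h^m\ge m+1$. Choose a multiple $L$ of $m$ such that
$$\sigma:=(1-p^m)^{L/m}\le\frac1{4m}.$$
Put $\sigma_0=(1-p)^L\le\sigma$ and $k=2L+m$.

*The chain.* Let $(\theta_t)_{t\in\mathbb Z}$ be i.i.d. uniform, and put $e_t=\prod_{i=0}^{k-1}y(\theta_{t-i})$. Given the $\theta$-sequence, let a bit $Z_t$ equal 1 with conditional probability
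$$\tfrac14+\tfrac12Z_{t-1}+\varepsilon e_t,$$
where $\varepsilon>0$ is so small that $|\varepsilon e_t|<1/4$. The chain $\omega_t=(\theta_{t-k+1},\dots,\theta_t,Z_t)$ is irreducible and aperiodic. Set $\vartheta(\omega_t)=\theta_t$ and take the stationary version. This environment does not depend on $T$.

Signals are i.i.d. Given $q_0,\dots,q_t$, the variables $\theta_r$ with $r\le t$ are independent with laws $q_r$, where we set $q_r=\bar q$ and $Y_r=1$ for $r<0$.

Put $d_t=(Z_t-\frac12)/(2\varepsilon)$. Its expectation given the $\theta$-sequence is $\sum_{j\ge0}2^{-j-1}e_{t-j}$. Hence
$$\bar d_t:=\mathbb E[d_t\mid q_0,\dots,q_t]=2^{-t-1}+\sum_{r=0}^t2^{r-t-1}\prod_{i=0}^{k-1}Y_{r-i}\ \ge\ 2^{-t-1}.\tag{1}$$

*The problem.* Let $T=N+m$, where $N=JL$ and $J$ is a positive integer. A safe action pays $-\sum_{i=0}^{m-1}y(\theta_{t-i})$. A risky action $(a_0,\dots,a_{m-1})$ pays the same amount plus
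$$\prod_{i=0}^{m-1}v_{a_i}(\theta_{t-i})-\Lambda\big(d_t-2^{-T-1}\big),\qquad\Lambda=2^{T+1}\Big(\max_{a,\theta}v_a(\theta)\Big)^m.$$
These payoffs depend only on the action and $\omega_t$. Write
$$S_t=\sum_{i=0}^{m-1}Y_{t-i},\qquad G=\prod_{t=N+1}^Th(q_t)>0.$$
By (1), the safe action is optimal before $T$. The rewards therefore satisfy
$$R_t=-S_t\quad(t<T),\qquad R_T\le G-S_T,$$
with equality in the second relation when $\bar d_T=2^{-T-1}$.

*The value of $\Pi'$.* Stopping by period $N$ yields at most zero. On $\{\tau>N\}$, we have $R_\tau\le G-Y_{N+1}$. This bound is independent of the event $\{\tau>N\}$ and has mean zero. Hence $V^T(\Pi')\le0$.

*The value of $\Pi$.* Call period $t$ a *zero* if $Y_t=0$. Divide periods $1,\dots,N$ into $J$ blocks of length $L$. Stage 0 *fails* if period 0 is not a zero. Stage $j\ge1$ fails if block $j$ contains no zero, which has probability $\sigma_0$.

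Suppose that no stage fails. Each window of length $k$ ending in $[0,T]$ contains period 0 or a whole block, so it contains a zero. Then (1) gives $\bar d_T=2^{-T-1}$. In this case the DM waits until $T$ and obtains conditional expected reward $\bar h^m-m\ge1$.

After a first failure at stage $j$, she stops as soon as a later block contains a run of $m$ zeros, and receives 0. The probability that there is no such run is at most $\sigma^{J-j}$. In that event she takes the safe action at $T$, with conditional mean $-m$. Thus
$$V^T(\Pi)\ge p(1-\sigma_0)^J-m\sigma^J-m\sum_{j=1}^Jp(1-\sigma_0)^{j-1}\sigma_0\,\sigma^{J-j}.$$
The sum is at most
$$p(1-\sigma_0)^J\frac{\sigma_0}{1-\sigma_0-\sigma}\le\frac{p(1-\sigma_0)^J}{2m}.$$
Consequently $V^T(\Pi)\ge\frac p2(3/4)^J-m4^{-J}$, which is positive for all large $J$. ∎

*Completion of the proof.* Suppose that condition 1 fails. If $P\not\subset P'$, Lemma 6 shows that 2 and 3 fail. Otherwise $\operatorname{supp}Q$ contains a relative boundary point $q^*$ of $P'$, since $\operatorname{ri}P'$ is convex. Lemma 7 shows that 2 fails. If $\Pi$ is finite, $q^*$ is an atom of $Q$, and Lemma 8 shows that 3 fails. ∎

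Corollary 1 follows from Theorem 1 and Lemmas 1 and 6.

### A.4 Proof of Theorem 2

Blackwell garbling implies (D), and (D) implies $P\subset P'$ by Lemma 6. Item 1 now follows from Lemma 7 with $\Omega=\Theta$.

**Proof of Item 2.** Suppose that $P\subset\operatorname{ri}P'$. Let $E'$ be the compact set of priors regular for $\Pi'$. By Lemma 2, each $\nu\in E'$ has full support. Hence $\ell\mapsto\nu D_\ell$ is a linear bijection of $\mathbb R^\Theta$ that maps $K'$ into $C'$. Full rank gives $P\subset\operatorname{int}K'$. Therefore
$$B=\{\nu D_q/|\nu D_q|:\ \nu\in E',\ q\in P\}$$
is a compact subset of $\operatorname{ri}H'$. Since $H'\rho\subset E'$, all beliefs under $\Pi$ stay in $B$. Lemma 5 gives (D). ∎

**Proof of Item 3.** By item 1, we may assume that $P'$ is a nondegenerate interval. Identify a belief with the probability of the first state.

*Necessity.* Suppose that (D) holds and that $p=Q(\{e\})\ge p'=Q'(\{e\})$ at an endpoint $e$, say the upper one. Take independent uniform states and $g(x)=x$. The loss relative to $e$ is at most $(1-p)^{T+1}$ under $\Pi$. Under $\Pi'$ it is at least a positive constant times $(1-p')^{T+1}$. Hence $p=p'$.

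Now let $\rho$ send belief $x$ to $\frac12+\varepsilon(x-\frac12)$, and use the stationary prior $\frac12$. Let $\varphi_q$ be the updating map for a transition followed by signal $q$, and put $\varphi=\varphi_e$. These maps are strictly increasing. For small $\varepsilon>0$, we have $\varphi_q(1)<\varphi(0)$ for every signal $q\ne e$ of either experiment.

Fix $c\in(0,1)$ and take $g(x)=(x-\varphi^T(c))_+$. If $q_i\ne e$ and $0\le t-i<T$, then
$$x_t\le\varphi^{t-i+1}(0)\le\varphi^T(c).$$
A positive reward at $t$ therefore requires $q_1=\dots=q_t=e$, and also $q_0=e$ if $t<T$.

Signal $e$ has the same likelihoods under both experiments. The event $q_0=e$ thus contributes equally to both values. Given $q_0=q\ne e$, only the history with $T$ further signals $e$ can pay. Its probability times $\varphi^T(q)-\varphi^T(c)$ is affine in $q$ and has the sign of $q-c$. So, for some $a_T>0$,
$$V^T(\Pi)-V^T(\Pi')=a_T\int(q-c)_+\,d(Q-Q').$$
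By (D), the integral is nonpositive for every $c$. Since $Q$ and $Q'$ have equal means, this is Blackwell dominance.

*Sufficiency.* Suppose that $P\subset P'$. Fix $\alpha>1$ with $\alpha Q(\{e\})\le Q'(\{e\})$ at both endpoints. Call the endpoint signals *extreme* and the others *moderate*. Moderate signals have positive probability under $\Pi$. A two-state transition matrix either has equal rows or is invertible.

*Case A: equal rows.* The only regular prior is $\mu$, and beliefs are i.i.d. The loss $f=\max_{H'}g-g$ is concave and vanishes at an endpoint of $H'$, which we call the first. Assume that $f\not\equiv0$ and normalize $\max f=1$. Let $d$ be its value at the second endpoint. By concavity, $f\ge c$ after every moderate signal of $\Pi$, for a constant $c\in(0,1)$ independent of $f$.

Let $p_1,p_2,p_0$ be the probabilities under $\Pi$ of the first endpoint, the second endpoint and the interior. Then $p_1<p_1'$ and $p_0>p_0'$. Put $N=T+1$. By backward induction, the optimal loss under $\Pi$ is at least $l_N$, where
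$$l_0=c,\qquad l_{i+1}=p_0l_i+p_2\min\{d,l_i\}.$$
Let $n$ be the first index at most $N$ with $l_n\le d$, or $n=N$ if there is none. Then $l_n\ge cp_0^n$ and $l_n\ge cp_0d$. Hence
$$l_N=(1-p_1)^{N-n}l_n\ge\tfrac12cp_0(1-p_1)^{N-n}(d+p_0^n).\tag{2}$$

Under $\Pi'$, accept only the first endpoint in the first $N-n'$ draws, and either endpoint afterwards. The loss is at most
$$(1-p_1')^{N-n'}\big(d+(p_0')^{n'}\big).\tag{3}$$
If $n<N/2$, take $n'=n$. Then (3) is at most the right side of (2) for large $N$, since $p_1'>p_1$. If $n\ge N/2$, take $n'=n-L$, where $L$ is fixed with $(1-p_1')^L\le cp_0/2$. For large $N$ we have $(p_0')^{n-L}\le p_0^n$, and the same comparison holds. Neither threshold depends on $f$.

*Case B: invertible $\rho$.* Normalize $\min_{H'}g=0$. Beliefs under both experiments stay in $H'$, a compact subinterval of $(0,1)$. All constants below are independent of the decision problem and of $T$.

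As in item 2, a compact interval $B\subset\operatorname{int}H'$ contains all beliefs held under $\Pi$ just after a moderate signal. Choose $r>0$ such that the closed $r$-neighborhood $\hat B$ of $B$ also lies in $\operatorname{int}H'$. Let $k\ge1$ be given by Lemma 5 for $\hat B$.

Let $v$ be a word of $j\ge0$ extreme signals that $\Pi$ can generate. Write $p(v|x)$ for its probability under $\Pi$ from belief $x$, and $\varphi_v(x)$ for the resulting belief. Its probability under $\Pi'$ is at least $\alpha^jp(v|x)$.

One-step updating maps are monotone, with derivatives bounded away from zero. Also, $p(v|\cdot)$ is affine and nonnegative on $[0,1]$. So there is $\lambda\in(0,1)$ such that, for $x\in B$ and $x'\in H'$,
$$|\varphi_v(x\pm r)-\varphi_v(x)|\ge\lambda^{j+1},\qquad p(v|x)\ge\lambda^j,\qquad p(v|x')\ge\lambda p(v|x).\tag{4}$$
We also take $\lambda$ below the probability of a moderate $\Pi$-signal in either state.

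Let $b_i$ be the minimum, over current beliefs in $H'$, of the value under $\Pi'$ with $i$ further periods. Then $0=b_0\le b_1\le\cdots$. Define
$$\psi_j(x,b)=\sum_{v\text{ of length }j}p(v|x)\big(g(\varphi_v(x))-b\big)_+.$$
Each summand is a maximum of affine functions of $x$, so $\psi_j(\cdot,b)$ is convex. Apply Lemma 5 to $\psi_j(\cdot,b_i)$, observe $j$ more signals, and then stop if $g>b_i$ or continue optimally otherwise. This gives
$$b_{i+k+j}\ge b_i+\alpha^j\psi_j(x,b_i)\qquad(x\in\hat B).\tag{5}$$

For large $T$, set
$$n=\lfloor T/3\rfloor,\qquad J=\lceil\sqrt T\rceil,\qquad J_0=\lceil3\lambda^{-1}\log T\rceil,\qquad\eta=\tfrac12\lambda^{J_0+1},$$
$$b=\frac{b_n}{1+\eta},\qquad b^*=b_{2n}.$$
For $j\le J$, we have $N_j:=\lfloor n/(k+j)\rfloor\ge T/(4(k+j))$.

*Step 1: under $\Pi$, rewards above $b$ are rare.* For $x\in B$, let $F_j(x)$ be the total probability $p(v|x)$ of the words of length $j$ with $g(\varphi_v(x))>b$. Fix $j\le J_0$ and put $b^+=(1+\lambda^{j+1})b$.

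For each such word, one of the points $\varphi_v(x\pm r)$ lies beyond $\varphi_v(x)$, as seen from a zero of $g$. By convexity and (4), $g>b^+$ at that point. Hence one of $x'=x\pm r$ satisfies
$$\psi_j(x',b')\ge\tfrac12\lambda F_j(x)(b^+-b')_+\quad\text{for all }b'.$$
Iterating (5) gives
$$\tfrac14\lambda^{j+1}b^+\le b^+-b_n\le b^+\exp\!\big(-\tfrac12N_j\alpha^j\lambda F_j(x)\big).$$
If $b>0$, it follows that
$$F_j(x)\le c_1(j+1)^2\alpha^{-j}/T\qquad(j\le J_0)\tag{6}$$
for a constant $c_1$. If $b=0$, then $b_n=0$, so (5) gives $F_j(x)=0$ and (6) still holds.

Fix $m$ such that
$$\sum_{j>m}2c_1(j+1)^2\alpha^{-j}\le\tfrac18,\qquad\sum_{j>m}8(k+j)\alpha^{-j}\le\tfrac14.$$
A nonzero $F_j(x)$ is at least $\lambda^j$. For large $T$, (6) thus forces $F_j=0$ for all $j\le m$. For $j>J_0$, we have $F_j\le(1-\lambda)^j\le T^{-3}$. Consequently, for large $T$,
$$2T\sum_{j\le J}\sup_BF_j\le\tfrac14.$$

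*Step 2: their expected excess is small.* Put $\Delta=b^*-b$. Iterating (5) between $n$ and $2n$ gives $\Delta\ge N_j\alpha^j\psi_j(x,b^*)$. For $x\in B$ and $j\le J$, therefore,
$$\psi_j(x,b)\le\psi_j(x,b^*)+\Delta F_j(x)\le\Delta\big(4(k+j)\alpha^{-j}/T+F_j(x)\big).$$
Also $\psi_j(x,b)=0$ for $j\le m$. Hence $\Gamma:=2T\sum_{j\le J}\max_B\psi_j(\cdot,b)\le\Delta/2$. Since $\Delta\ge\eta b^*/2$,
$$b+\Gamma\le(1-\eta/4)\,b^*.\tag{7}$$

*Step 3: an upper bound for $\Pi$.* Let $\tau$ be optimal under $\Pi$, and write $V'=V^T(\Pi')$. Let $\mathcal L$ be the event that the stopped history ends with at least $J$ extreme signals. Let $\mathcal I$ be the event that it has fewer than $J$ signals, all extreme.

Outside $\mathcal L\cup\mathcal I$, the last moderate signal occurs at some $t$, and $\tau=t+j$ with $j<J$. The event $\{\tau\ge t,\ q_t\text{ moderate}\}$ is known at $t$ and is disjoint from $\mathcal I$. Use $g\le b+(g-b)_+$ and sum over $t$ and $j$. These histories contribute at most $(1-\Pr\mathcal I)(b+\Gamma)$.

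On $\mathcal L$, the histories with a last moderate signal at $t$ and $\tau=t+j\le T$ contribute at most $\mathbb E[\psi_j(x_t,0);\,q_t\text{ moderate}]$, where $j\ge J$. There are two cases.

- If $t\ge k$, (5) bounds this by $\alpha^{-j}b_{k+j}\le\alpha^{-j}V'$.
- If $t<k$, we use weighted garbling. Since the experiments are finite and $P\subset P'$, there are weights bounded by some $\beta\ge1$ (Kim and Obara, 2026, Theorem 2). Retain each $s'$ with probability $\gamma(s')/\beta$ and apply $\phi$. This reproduces the first $t+1$ signals of $\Pi$ on an event of probability $\beta^{-t-1}$ that is independent of the states. By Jensen's inequality, the contribution is at most $\beta^k\mathbb E'\psi_j(x_t,0)\le\beta^k\alpha^{-j}V'$.

Histories in $\mathcal L$ with no moderate signal contribute at most $\alpha^{-J}V'$ for each stopping date. Together with (7), these bounds give
$$V^T(\Pi)\le W+(T+2)^2\beta^k\alpha^{-J}V',\tag{8}$$
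where $W=\mathbb E[g(x_\tau);\mathcal I]+(1-\Pr\mathcal I)(1-\eta/4)b^*$.

*Step 4: a lower bound for $\Pi'$.* Put $\zeta=\lambda\eta/8$, so that $1+\zeta\le\alpha$ for large $T$. Under $\Pi'$, retain each extreme signal $e$ with probability $Q(\{e\})/Q'(\{e\})$. In period 0, multiply this probability by $1+\zeta$. Stop if all signals so far have been retained and form a history in $\mathcal I$. Once a signal is not retained or period $J$ arrives, continue optimally. At least $2n$ periods then remain, so
$$V'\ge(1+\zeta)\,\mathbb E[g(x_\tau);\mathcal I]+\big(1-(1+\zeta)\Pr\mathcal I\big)b^*.$$
Since $1-\Pr\mathcal I\ge\lambda$, the coefficient of $b^*$ is at least $(1-\eta/8)(1-\Pr\mathcal I)$. Also $(1+\zeta)(1-\eta/4)\le1-\eta/8$. Therefore $V'\ge(1+\zeta)W$.

Finally, $\zeta$ is at least a constant times a fixed negative power of $T$, while $\alpha^{-J}$ decays faster than every power. So (8) gives $V^T(\Pi)\le V'$ for all large $T$, uniformly over problems. ∎

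### A.5 Proof of Theorem 3

Suppose that $\Pi$ is a weighted garbling of $\Pi'$ with $\gamma\le\beta$. Retain each $s'$ with probability $\gamma(s')/\beta$ and apply $\phi$. In every state, this succeeds with probability $1/\beta$ and, on success, produces a signal of $\Pi$.

Divide time into $N$ blocks of length $T+1$. In each block, run an optimal $T$-deadline policy for $\Pi$ on the simulated signals, and abandon the block at the first failure. If the policy calls for an action at local date $t$, execute it with probability $\beta^{-(T-t)}$. Otherwise wait for the next block.

Condition on the entire state path and on reaching a given block. Each outcome of the policy is then executed with exactly $\beta^{-T-1}$ times its probability under $\Pi$. Execution in the block thus has probability $\beta^{-T-1}$, whatever the path. By stationarity, the expected payoff conditional on execution is $V^T(\Pi)$. If no block executes, take an action that is optimal for $\mu$. With $T'=N(T+1)-1$,
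$$V^{T'}(\Pi')-g(\mu)\ge\big(1-(1-\beta^{-T-1})^N\big)\big(V^T(\Pi)-g(\mu)\big).$$
Taking $N$ large proves condition 2.

Conversely, apply condition 2 with independent uniform states, $T=0$ and $\varepsilon=1/2$. Let $g$ be a maximum of finitely many linear functions. Subtract one that attains the maximum at $\bar q$, so that $g\ge0$ and $g(\bar q)=0$. Then
$$\tfrac12\int g\,dQ\le V^{T'}(\Pi')\le(T'+1)\int g\,dQ'.$$
Put $\kappa=1/(2T'+2)$. By Blackwell's theorem, the experiment that runs $\Pi$ with probability $\kappa$, and is otherwise silent, is a garbling of $\Pi'$. Restrict the garbling kernel to the signals of $\Pi$ and divide it by $\kappa$. The result is a weighted garbling with weights at most $1/\kappa$. ∎
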